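\documentclass[oneside,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\prf{\noindent{\bf Proof~: }}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\P{{\mathsf P}}
\def\E{{\mathsf E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\eps{\epsilon}
\def\Cut{\mathrm{Cut}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Kendall--Cranston coupling]{Uniqueness and non-uniqueness for the Kendall--Cranston coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
The Kendall--Cranston coupling of two Brownian motions on a Riemannian manifold is described by the stochastic differential equation (SDE)
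$$dY_t=m(X_t,Y_t)\,dX_t,$$
where $m(x,y)$ is the reflection along a minimizing geodesic from $x$ to $y$. Beyond the cut locus, it is constructed as a subsequential limit. We show that on a compact manifold these limits solve the SDE, and that the solution is unique in law until the two points become conjugate or are joined by three minimizing geodesics. After that time uniqueness can fail. On flat tori we give a necessary and sufficient condition for uniqueness. For almost all starting points, the square torus carries a continuum of solutions with different laws, while on a non-rectangular two-dimensional torus the solution is unique in law but not strong. On $U(2)$, two strong solutions with the same starting point can have different mean coupling times.

\section{Introduction}
This paper is concerned with the question whether the coupling by reflection of Kendall \cite{Ke} and Cranston \cite{Cr} is a well defined process. The rule is simple. A particle $X$ performs a Brownian motion on a manifold. Each of its infinitesimal displacements is carried to a second particle $Y$ by parallel transport along the shortest geodesic, and its component along that geodesic is reversed. This gives an It\^o equation
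\begin{equation}\label{sde}
dY_t=m(X_t,Y_t)\,dX_t,
\end{equation}
to be solved until the particles meet. The resulting coupling is a standard tool for gradient estimates and eigenvalue bounds (see \cite{Hs,Wa}).

The coefficient $m$ is singular on the cut locus, and there are two usual ways around this. One can let the particles move independently near the cut locus (see \cite{Ke,Cr,Hs,Wa} and also \cite{NP}), or one can couple two geodesic random walks (see \cite{vR,Ku12}). In both cases one passes to the limit along a subsequence. This is enough for comparison arguments, but it leaves open whether the limit depends on the construction, and whether $Y$ is a function of $X$. Kuwada \cite{Ku07} identified the coupling when a global reflection of the manifold exchanges the starting points. Neel and Popescu \cite{NP} showed on surfaces that their limit spends no time on the cut locus. Kuwada and Sturm \cite{KS} showed that the coupling need not be maximal. To our knowledge, uniqueness for \eqref{sde} beyond the cut locus has been neither proved nor disproved. (The non-uniqueness found by Pascu \cite{Pa} for reflecting Brownian motions concerns what happens after the particles have met.)

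We prove that uniqueness in law survives the crossing of the regular part of the cut locus. We also prove that both questions have a negative answer in general, and that this is so already on flat tori, for almost all starting points.

Here is the picture on a two-dimensional torus $\RR^2/\Lambda$. The difference $Z=Y-X$ is a linear Brownian motion along the ray issued from the nearest lattice point. On an edge of the Voronoi tessellation two such rays meet at an angle. A martingale cannot go back and forth along a broken line, so the corner has to move: it slides along the edge in the local time scale. With positive probability it reaches a vertex before the particles meet. From then on $Z$ is a Walsh Brownian motion, and the only constraint on the weights of its rays is that $Z$ be a martingale. Three rays determine the weights, but by a theorem of Tsirelson \cite{Ts} the choice of the rays cannot be read off from $X$. Four rays, as on the square torus, leave a free parameter.

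On a torus all solutions turn out to have the same coupling time in law. Our last example shows that this too can fail. On the unitary group $U(2)$, the random walk construction leads to different mean coupling times according to the geodesic which is chosen at a single pair of points.

\section{Notation, definitions and results.}
\subsection{Notation}
\begin{itemize}
\item $M$ is a compact connected Riemannian manifold of dimension $n$, without boundary, with distance $d$. Brownian motion has generator $\frac12\Delta$. Filtrations satisfy the usual conditions.
\item $D$ is the diagonal of $M^2$, and $\Cut$ is the set of pairs $(x,y)$ with $y$ in the cut locus of $x$. The set $\Cut$ is closed, has measure zero and does not meet $D$.
\item $\cS$ is the set of pairs which are joined by at least three minimizing geodesics, or are conjugate along a minimizing geodesic. It is a closed subset of $\Cut$.
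\item Let $\gamma$ be a minimizing geodesic from $x$ to $y\neq x$, with unit initial and final velocities $u$ and $u'$ and parallel transport $/\!/_\gamma$. Its mirror map is the isometry $m_\gamma\xi=/\!/_\gamma(\xi-2\langle \xi,u\rangle u)$ from $T_xM$ to $T_yM$. Thus $m_\gamma u=-u'$.
\item $\cM(x,y)$ is the set of these maps. We fix a Borel selection $m(x,y)\in\cM(x,y)$ and let $m(x,x)$ be the identity. Outside $D\cup\Cut$ there is no choice, and $m$ is smooth.
\item For a linear map $C:T_xM\to T_yM$ and $f\in C^2(M^2)$, set
$$G^Cf(x,y)=\frac12(\Delta_x+\Delta_y)f(x,y)+\sum_i\nabla_x\nabla_yf(\xi_i,C\xi_i),$$
where $(\xi_i)$ is an orthonormal basis of $T_xM$.
\end{itemize}

\subsection{Definition: mirror couplings}
A co-adapted coupling is a pair $V=(X,Y)$ of Brownian motions on $M$ with respect to a common filtration $(\cF_t)$. There is then a predictable process of contractions $C_t:T_{X_t}M\to T_{Y_t}M$ such that
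$$d\langle f(X),g(Y)\rangle_t=\langle C_t\nabla f(X_t),\nabla g(Y_t)\rangle\,dt$$
for smooth $f$ and $g$ on $M$. For smooth $f$ on $M^2$, the process $f(V_t)-\int_0^tG^{C_s}f(V_s)ds$ is a martingale. The coupling time is $T=\inf\{t\ge0;\;X_t=Y_t\}$.

\begin{definition}
A mirror coupling, or solution of \eqref{sde}, is a co-adapted coupling such that $C_t\in\cM(V_t)$ for a.e. $t<T$, and $X_t=Y_t$ for $t\ge T$. It is strong if $Y$ is adapted to the filtration of $X$.
\end{definition}

We say that uniqueness in law holds from $(x,y)$ if all mirror couplings started at $(x,y)$ have the same law. Pathwise uniqueness holds from $(x,y)$ if two mirror couplings $(X,Y)$ and $(X,Y')$ started at $(x,y)$, in the same filtration, always coincide.

\subsection{Definition: the two approximations}
Let $\eps>0$.
\begin{description}
\item[(A)] Take a co-adapted coupling with $C_t=\theta_t\,m(V_t)$, where $\theta_t\in[0,1]$, and $\theta_t=1$ when $V_t$ is at distance at least $\eps$ from $D\cup\Cut$. For instance, take the diffusion with generator $G^{\chi m}$, where $\chi$ is a smooth cut-off vanishing near $D\cup\Cut$.
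\item[(B)] Take the Markov chain with time step $\eps^2$ which jumps from $(x,y)$ to $(\exp_x(\eps\xi),\exp_y(\eps\,m(x,y)\xi))$. Here $\xi$ is uniform on a centered ball of $T_xM$ and has identity covariance.
\end{description}
A Kendall--Cranston limit is obtained by taking a limit in law of (A) or (B) along a sequence $\eps\to0$, and then replacing $Y$ by $X$ after time $T$.

\subsection{Definition: the polygonal line of a flat torus}\label{sec:line}
Let $\Lambda$ be a lattice of $\RR^n$. For $z\in\RR^n$, let $\delta(z)$ be the distance from $z$ to $\Lambda$, and $\Pi(z)$ the set of lattice points at this distance from $z$. The Voronoi cell of $a\in\Lambda$ is $\cV_a=\{z;\;a\in\Pi(z)\}$, and $\Sigma$ is the union of the boundaries of the cells. For $z\neq a$, set $e_a(z)=(z-a)/|z-a|$. For $z\in\cV_a\setminus\{a\}$, let $\kappa(z)$ be the point where the half-line from $a$ through $z$ leaves $\cV_a$. In particular $\kappa(z)=z$ on $\Sigma$.

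Let $x\neq y$ in $\RR^n/\Lambda$, let $z$ be a lift of $y-x$, and set $w_0=\kappa(z)$. Given $w_j$, let $c_j$ and $r_j$ be the center and radius of the smallest ball containing $\Pi(w_j)$, and set
$$A_j=\{a\in\Pi(w_j);\;|a-c_j|=r_j\}.$$
If $w_j\neq c_j$, move from $w_j$ in the direction $w_j-c_j$, and call $w_{j+1}$ the first point after $w_j$ where $\Pi\neq A_j$. Lemma \ref{lem:line} shows that this makes sense, and that the construction stops at an index $k\ge0$ with $w_k=c_k$. For $0\le j\le k$, set
$$P_j=\Big\{p\hbox{ probability on }A_j;\;\sum_ap_a\,a=c_j\Big\}.$$
This convex set is not empty.

We call $z$ exceptional if $k=0$ and $\Pi(w_0)$ has two elements. This means that $z$ lies on a segment $[a,b]$ with $\Pi(\frac{a+b}2)=\{a,b\}$. In the torus, these segments form a finite union of closed geodesics.

\subsection{Statement of the main Theorems}
\begin{theorem}\label{thm1}
Let $x\neq y$ in $M$.
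\begin{description}
\item[(i)] Kendall--Cranston limits started at $(x,y)$ exist, and they are mirror couplings. A mirror coupling spends no time at pairs joined by several minimizing geodesics, so it solves \eqref{sde} for every selection $m$.
\item[(ii)] All mirror couplings started at $(x,y)$, and stopped when they hit $\cS$, have the same law.
\end{description}
\end{theorem}

Whenever uniqueness in law holds, (A) and (B) therefore lead to the same coupling, along all subsequences. This is the case if $\cS$ is empty, as for real projective spaces.

\begin{theorem}\label{thm2}
Let $M=\RR^n/\Lambda$, and consider mirror couplings started at $(x,y)$, with $x\neq y$.
\begin{description}
\item[(i)] Uniqueness in law holds if and only if each of $P_0,\dots,P_k$ is a single point. Otherwise there is a continuum of laws.
\item[(ii)] If $2c_j\notin\Lambda$ for some $j$, there is no strong solution. There is not even a solution in the filtration of a Brownian motion of any finite dimension.
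\item[(iii)] Pathwise uniqueness holds if and only if $z$ is exceptional.
\item[(iv)] The law of the process $d(X,Y)$, hence the law of $T$, is the same for all solutions.
\end{description}
\end{theorem}

\begin{corollary}\label{cor}
\begin{description}
\item[(i)] On $\RR^n/\ZZ^n$, uniqueness in law fails as soon as $x$ and $y$ differ in at least two coordinates.
\item[(ii)] If $n=2$ and $\Lambda$ is not rectangular, uniqueness in law holds from all starting points. There is no strong solution unless $y-x$ lies on one of three closed geodesics.
\end{description}
\end{corollary}

\begin{theorem}\label{thm3}
Let $M=U(2)$, with the bi-invariant metric $|\xi|^2=\frac12\tr(\xi^*\xi)$, and let $0<\alpha\le\pi$. There are two strong mirror couplings started at $(I,e^{i\alpha}I)$ for which $\E[T]$ equals respectively
$$\frac{\alpha(\pi-\alpha)}4+\frac{\alpha\pi}4\qquad\hbox{and}\qquad\frac{\alpha(\pi-\alpha)}4+\frac\alpha\pi.$$
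For $\alpha=\pi$ they are given, up to time $T$, by
$$Y=-X/\det X\qquad\hbox{and}\qquad Y=X-(\tr X)I,$$
and each is the limit of {\rm(B)} for a suitable selection $m$.
\end{theorem}

For $\alpha<\pi$, the starting point in Theorem \ref{thm3} is outside the cut locus.

\begin{remark}
We do not decide whether uniqueness in law holds after the hitting time of $\cS$ for a generic metric on a given manifold.
\end{remark}

\section{General results.}
\subsection{Time spent on the cut locus.}
The first lemma is a known property of convex functions of semimartingales (see \cite{Bo,CP,Gr}). We include its short proof.

\begin{lemma}\label{lem:convex}
Let $f$ be convex and Lipschitz on $\RR^N$, and let $V$ be a continuous semimartingale with $d\langle V^i,V^j\rangle_t=a^{ij}_tdt$. Then a.s., for a.e. $t$, we have $\langle p-p',a_t(p-p')\rangle=0$ for all $p$ and $p'$ in the subdifferential $\partial f(V_t)$.
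\end{lemma}
\prf For $r\in\RR^N$, let $p^r(v)$ be the point of $\partial f(v)$ closest to $r$. The gradients of the Moreau--Yosida approximations of $f-\langle r,\cdot\rangle$ converge pointwise to $p^r-r$. After a slight mollification, we get smooth, convex, uniformly Lipschitz functions $f_i\to f$ with $\nabla f_i\to p^r$ pointwise. By It\^o's formula and dominated convergence for stochastic integrals, $f(V)-\int\langle p^r(V),dV\rangle$ is nondecreasing.

Hence $\int\langle(p^r-p^{r'})(V),dV\rangle$ has finite variation, and its bracket vanishes. We conclude by letting $r$ and $r'$ run over the rational points, for which the $p^r(v)$ are dense in $\partial f(v)$. \qed

\medskip
For a contraction $C$ and $\xi=(\xi_1,\xi_2)\in T_xM\times T_yM$, set
$$Q_C(\xi)=|\xi_1|^2+|\xi_2|^2+2\langle C\xi_1,\xi_2\rangle.$$
This quantity is nonnegative and affine in $C$. For a co-adapted coupling, $d\langle f(V)\rangle_t=Q_{C_t}(\nabla f)dt$.

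Let $\gamma_1$ and $\gamma_2$ be distinct minimizing geodesics from $x$ to $y$, and set $\xi_{12}=(u_1-u_2,u_2'-u_1')$. Then
\begin{equation}\label{transv}
Q_0(\xi_{12})>0,\qquad Q_{m_{\gamma_1}}(\xi_{12})>0,\qquad Q_{m_{\gamma_2}}(\xi_{12})>0.
\end{equation}
The first inequality holds because $u_1\neq u_2$. For the second, $Q_{m_{\gamma_1}}(\xi_{12})$ is the squared norm of $m_{\gamma_1}(u_1-u_2)+u_2'-u_1'$. The scalar product of this vector with $m_{\gamma_1}u_1=-u_1'$ is $2-\langle u_1,u_2\rangle-\langle u_1',u_2'\rangle>0$. The third follows by symmetry.

We now relax the equation. Let $K(v)=\{m(v)\}$ for $v\notin D\cup\Cut$, and $K(v)=\conv(\{0\}\cup\cM(v))$ for $v\in\Cut$. For $v\in D$, let $K(v)$ be the set of all contractions. These sets are convex. Since a limit of minimizing geodesics is minimizing, they are compact and $K$ has a closed graph.

\begin{lemma}\label{lem:relax}
Let $V$ be a co-adapted coupling with $C_t\in K(V_t)$ for a.e. $t<T$. Then, for a.e. $t<T$, there is only one minimizing geodesic from $X_t$ to $Y_t$, and $C_t$ is its mirror map.
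\end{lemma}
\prf The function $d$ is $\sqrt2$ times the distance to $D$ in $M^2$, so it is locally semiconcave on $M^2\setminus D$ (see \cite{MM}). In other words, in small charts it is the sum of a concave function and a smooth one. By the first variation formula, each minimizing geodesic provides a supergradient $(-u,u')$ of $d$.

Apply Lemma \ref{lem:convex} in countably many charts. We get that for a.e. $t<T$, $Q_{C_t}(\xi_{12})=0$ for all pairs of minimizing geodesics from $X_t$ to $Y_t$. Suppose there are at least two geodesics at such a time. The map $C_t$ is a finite convex combination which gives positive weight to $0$ or to some $m_{\gamma_1}$. Choosing $\gamma_2\neq\gamma_1$ contradicts \eqref{transv}. So the geodesic is unique.

It follows that $C_t=\theta_tm(V_t)$ with $\theta_t\in[0,1]$, and $\theta_t=1$ outside $\Cut$. When $\theta_t<1$, the diffusion matrix of $V$ is invertible. By Krylov's inequality (Chapter 2 in \cite{Kr}), an It\^o process with bounded coefficients spends no time in a Lebesgue null set while its diffusion matrix is invertible. Since $\Cut$ is a null set, $\theta_t=1$ for a.e. $t<T$. \qed

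\subsection{Proof of Theorem \ref{thm1}}
Proof of (i): Let $f$ be smooth on $M^2$, and set $\bar Gf(v)=\max_{C\in K(v)}G^Cf(v)$. This function is bounded and upper semicontinuous. In (A), the drift of $f(V)$ is $G^{\theta_tm}f(V_t)$. In (B), Taylor's formula shows that the increments of $f(V)$ are $O(\eps)$, with conditional mean $\eps^2G^mf+O(\eps^3)$. Both families are therefore tight, with continuous limits.

Let $g\ge\bar Gf$ be continuous, and let $\eta>0$. By compactness and the definition of $K$, the drift per unit time is at most $g(V)+\eta$ for small $\eps$, in both cases. So for any limit $V$, the process $f(V_t)-\int_0^tg(V_s)ds$ is a supermartingale in the filtration of $V$. Letting $g$ decrease to $\bar Gf$, the same is true with $\bar Gf$ in place of $g$.

Apply this to $f$ and $-f$, with $f$ depending on one variable only. We find that $V$ is a co-adapted coupling. Then, for a.e. $t$, $G^{C_t}f(V_t)\le\bar Gf(V_t)$ for all $f$ in a countable dense subset of $C^2(M^2)$. The mixed derivative $\nabla_x\nabla_yf$ at a given point is arbitrary, and $K(V_t)$ is compact and convex. By separation, $C_t\in K(V_t)$. Both assertions of (i) now follow from Lemma \ref{lem:relax}.

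\smallskip
Proof of (ii): By (i), a mirror coupling solves the martingale problem for $G^m$ up to time $T$. After $T$ it is a Brownian motion on the diagonal. By localization (Section 6.6 in \cite{SV}), it is enough to show that near each $v\notin D\cup\cS$, the operator $G^m$ agrees with an operator whose martingale problem is well posed. This is clear if $v\notin\Cut$.

Otherwise there are exactly two minimizing geodesics at $v$, and neither is conjugate. They extend to smooth families of geodesics near $v$, with lengths $d_1$ and $d_2$, and $d=d_1\wedge d_2$. The function $\psi=d_2-d_1$ has gradient $\xi_{12}\neq0$ at $v$. Complete it into a system of coordinates $(\psi,\zeta)$. By \eqref{transv}, after a smooth rotation of the driving noise, $G^{m_{\gamma_i}}$ is near $v$ the generator of
\begin{eqnarray*}
d\psi&=&s_i\,d\beta+b_i\,dt,\\
d\zeta&=&\sigma_i\,d\beta+\sigma_i'\,dB'+b_i'\,dt.
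\end{eqnarray*}
Here $(\beta,B')$ is a Brownian motion in $\RR\times\RR^{n-1}$, the coefficients are smooth functions of $(\psi,\zeta)$, and $s_i>0$. Extend them to bounded Lipschitz functions on $\RR^{2n}$, with $s_i$ bounded away from $0$. Consider the equation which uses $i=1$ on $\{\psi>0\}$ and $i=2$ on $\{\psi<0\}$. By the occupation formula, the choice of $i$ on $\{\psi=0\}$ does not matter.

Change time by the inverse of $\int s_i^2dt$, and remove the drift of $\psi$ by Girsanov's theorem. Then $\psi$ becomes a Brownian motion. The process $\zeta$ solves an equation driven by $\psi$ and an independent Brownian motion, with coefficients which are bounded, measurable in $\psi$ and uniformly Lipschitz in $\zeta$. Such an equation has a unique strong solution. Both transformations are invertible, so the martingale problem is well posed. \qed

\section{$M=\RR^n/\Lambda$.}
\subsection{The gradient flow of the distance to the lattice.}
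The line of Section \ref{sec:line} is an orbit of the generalized gradient flow of $\delta$. This flow is well known in computational geometry (see \cite{GJ,Li}). We prove the two properties we need, without any assumption of general position.

\begin{lemma}\label{lem:line}
The sequence $(w_j)$ is well defined and finite. Each $A_j$ has at least two elements, and $c_j\in\conv A_j$. For $j<k$, we have $\Pi=A_j$ on the open segment $]w_j,w_{j+1}[$, and $\Pi(w_{j+1})$ strictly contains $A_j$. Finally $A_k=\Pi(w_k)$.
\end{lemma}
\prf Let $w=w_j\in\Sigma$, and let $c$ be the point of $\conv\Pi(w)$ closest to $w$. Then $\langle a-c,w-c\rangle\le0$ for $a\in\Pi(w)$. Let $A$ be the set of those $a$ for which equality holds. Writing $c$ as a barycenter of $\Pi(w)$ shows that $c\in\conv A$. Set $r^2=\delta(w)^2-|w-c|^2$. For $a\in\Pi(w)$,
$$|a-c|^2=r^2+2\langle a-c,w-c\rangle\le r^2,$$
with equality exactly on $A$. Since $c\in\conv A$, for every point $c'$ we have
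\begin{equation}\label{ball}
\max_{a\in A}|a-c'|^2\ge r^2+|c-c'|^2.
\end{equation}
Thus $c=c_j$, $r=r_j$ and $A=A_j$. As $\Pi(w)$ has at least two elements, $r>0$, and so $A$ has at least two elements. If $w=c$, then $A=\Pi(w)$.

Suppose $w\neq c$, and set $w^s=w+s(w-c)$. For $a\in\Pi(w)$,
$$|w^s-a|^2=\delta(w)^2+(2s+s^2)|w-c|^2-2s\langle a-c,w-c\rangle.$$
Hence $\Pi(w^s)=A$ for small $s>0$, and the points of $A$ are equidistant from $w^s$ for all $s$. Since $\delta$ is bounded, there is a first $s_1>0$ at which $\Pi$ differs from $A$. At $w_{j+1}=w^{s_1}$, the set $\Pi$ contains $A$ and some other point $b$.

For $a\in A$, the function $s\mapsto|w^s-b|^2-|w^s-a|^2$ is affine, positive on $]0,s_1[$ and zero at $s_1$. It is thus positive at $s=-1$, that is $|c-b|>r$. With \eqref{ball}, this gives $r_{j+1}>r_j$. There are finitely many sets $\Pi(w)$ up to translation, so the sequence stops. \qed

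\medskip
We parametrize the line as follows. There are $0=\ell_0<\dots<\ell_k<\ell_{k+1}=\infty$ and a Lipschitz path $w:\RR^+\to\Sigma$ such that $w(\ell_j)=w_j$ and
$$w'(\ell)=\frac{w(\ell)-c_j}{\delta(w(\ell))}\qquad\hbox{for }\ell_j<\ell<\ell_{j+1}.$$
The path is constant after $\ell_k$. For $\ell_j<\ell<\ell_{j+1}$ we have $\Pi(w(\ell))=A_j$, and for a probability $p$ on $A_j$,
\begin{equation}\label{weights}
w'(\ell)=\sum_ap_a\,e_a(w(\ell))\quad\Longleftrightarrow\quad p\in P_j.
\end{equation}
Set $h(\ell)=\delta(w(\ell))$. This function is bounded and nondecreasing.

\begin{lemma}\label{lem:flow}
Let $\omega$ be a Lipschitz path in $\Sigma$ with $\omega(0)=w_0$. Assume that $\omega'\in\conv\{e_a(\omega);\;a\in\Pi(\omega)\}$ a.e. Then $\omega=w$ on its interval of definition.
\end{lemma}
\prf Reparametrize each of the two paths by $ds=d\ell/\delta$. They then satisfy $\dot\omega=\omega-\tilde c$ and $\dot w=w-c$, with $\tilde c\in\conv\Pi(\omega)$ and $c\in\conv\Pi(w)$. For $\tilde a\in\Pi(\omega)$ and $a\in\Pi(w)$, add the inequalities $|\omega-\tilde a|^2\le|\omega-a|^2$ and $|w-a|^2\le|w-\tilde a|^2$. This gives $\langle\tilde a-a,\omega-w\rangle\ge0$. Therefore $\frac d{ds}|\omega-w|^2\le2|\omega-w|^2$, and the reparametrized paths agree. Since $\ell=\int\delta\,ds$, so do the original ones. \qed

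\subsection{Decomposition of a solution.}
Let $(X,Y)$ be a mirror coupling, lifted to $\RR^n$. Set $B=X-X_0$ and $Z=Y-X$, with $Z_0=z$. By Theorem \ref{thm1}, $Z_t\notin\Sigma$ for a.e. $t<T$. Set $e_t=e_a(Z_t)$ if $t<T$ and $Z_t$ is interior to $\cV_a$. At all other times, let $e_t$ be a fixed unit vector. Then $\beta=\int\langle e,dB\rangle$ is a real Brownian motion. Equation \eqref{sde} reads $dY=dB-2e\,d\beta$, that is
\begin{equation}\label{eqZ}
dZ_t=-2e_t\,d\beta_t,\qquad t<T.
\end{equation}
For $t<T$, set $W_t=\kappa(Z_t)$, $\rho_t=|W_t-Z_t|$ and $\rho^a_t=\rho_t1_{\{Z_t\in\cV_a\}}$. At most one $\rho^a_t$ is not zero, and
\begin{equation}\label{polar}
Z=W-\sum_a\rho^ae_a(W),\qquad\delta(Z)=\delta(W)-\rho.
\end{equation}

\begin{proposition}\label{prop:dec}
There are a continuous nondecreasing process $L$, with $L_0=0$ and $dL$ carried by $\{\rho=0\}$, and a predictable process $p(t)$ of probabilities on $\Lambda$, such that for $t<T$
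\begin{equation}\label{eqrho}
d\rho^a_t=2\cdot1_{\{\rho^a_t>0\}}d\beta_t+p_a(t)\,dL_t,\qquad W_t=w(L_t).
\end{equation}
Moreover $p(t)\in P_j$ for $dL$-a.e. $t<T$ such that $\ell_j<L_t<\ell_{j+1}$.
\end{proposition}
\prf By stopping, we may assume that $Z$ stays in a compact subset of $\RR^n\setminus\Lambda$. All sums below are then finite.

Let $J$ be the gauge of the polytope $\cV_0$, which is a maximum of finitely many linear forms. Set $\lambda_a(v)=(1-J(v-a))^+$. Then
$$\kappa(v)=\frac{v-\sum_a\lambda_a(v)\,a}{1-\sum_a\lambda_a(v)},\qquad\rho^a=\lambda_a(Z)\,|W-a|.$$
By Tanaka's formula, $W$ and the $\rho^a$ are continuous semimartingales. As $\kappa$ is locally Lipschitz, the bracket of $W$ is absolutely continuous.

Consider an interval of time during which $Z$ is interior to $\cV_a$. The function $e_a$ is constant along the rays from $a$, and $|\cdot-a|$ is affine along them. By \eqref{eqZ} and It\^o's formula, $e_a(Z)$ is constant on this interval and $d|Z-a|=-2d\beta$. Hence $W$ and $\rho^a-2\beta$ are constant on it.

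These intervals cover almost all times. So the bracket of $W$ vanishes: $W$ has finite variation, and $dW$ is carried by $\{\rho=0\}$. Next, Tanaka's formula for $\rho^a=(\rho^a)^+$ gives
$$d\rho^a=2\cdot1_{\{\rho^a>0\}}d\beta+dL^a,$$
with $L^a$ continuous and nondecreasing. The process $L^a$ is constant while $\rho^a>0$, and also while $Z\notin\cV_a$. Thus $dL^a$ is carried by $\{\rho=0,\ a\in\Pi(W)\}$. Set $L=\sum_aL^a$, and let $p_a$ be a predictable version of $dL^a/dL$.

Now differentiate the first identity in \eqref{polar}. Since $\rho^a\,dW=0$,
$$dZ=dW-2e\,d\beta-\sum_ae_a(W)\,dL^a.$$
Comparing with \eqref{eqZ}, we get
$$dW=\sum_ap_a\,e_a(W)\,dL.$$
Hence $W=\omega(L)$, where $\omega$ satisfies the assumptions of Lemma \ref{lem:flow}. So $W=w(L)$, and the last assertion follows from \eqref{weights}. \qed

\medskip
Summing \eqref{eqrho} over $a$ gives $\rho=\rho_0+2\beta+L$. By Skorokhod's lemma,
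$$L_t=\max_{s\le t}(-\rho_0-2\beta_s)^+.$$
We use these two formulas to define $\rho$ and $L$ for all times. Then \eqref{polar} yields
\begin{equation}\label{dist}
T=\inf\{t;\;\rho_t=h(L_t)\},\qquad d(X_t,Y_t)=h(L_t)-\rho_t\quad\hbox{for }t\le T.
\end{equation}
This proves Theorem \ref{thm2} (iv). As $h$ is bounded, $T$ is finite a.s. Also $h\ge h(0)>\rho_0$, and a reflecting Brownian motion can accumulate any amount of local time before reaching $h(0)$. Therefore
\begin{equation}\label{reach}
\P(L_T>\ell)>0\qquad\hbox{for all }\ell\ge0.
\end{equation}

\subsection{Construction of solutions.}\label{sec:constr}
Let $p$ be a probability on a finite set $A$. The star with rays indexed by $A$ is the set of points of $(\RR^+)^A$ with at most one nonzero coordinate. We call Walsh process with weights $p$ a continuous adapted process $S=(\rho^a)_{a\in A}$ on this star which spends no time at $0$ and satisfies
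$$d\rho^a=2\cdot1_{\{\rho^a>0\}}d\beta+p_a\,dL.$$
Here $\beta$ is a Brownian motion of the filtration, and $L$ is continuous and nondecreasing, with $L_0=0$ and $dL$ carried by $\{S=0\}$. Walsh's Brownian motion \cite{BPY}, run at speed $4$, is such a process, from any starting point. Note that $L$ and $\beta$ are functionals of $S$.

Choose $p^j\in P_j$ for $0\le j\le k$, and let $A=\bigcup_j\Pi(w_j)$. Start from the value of $(\rho^a_0)$ determined by $z$. Set $\tau_j=\inf\{t;\;L_t=\ell_j\}$, and run a Walsh process with weights $p^j$ between $\tau_j$ and $\tau_{j+1}$. (Walsh processes whose weights depend on the local time are studied in general in \cite{MO}. Here a finite concatenation is enough.) Set $\rho=\sum_a\rho^a$, define $T$ by \eqref{dist}, and for $t\le T$ set
$$Z_t=w(L_t)-\sum_a\rho^a_t\,e_a(w(L_t)).$$

A ray of weight zero is not entered from $0$, because its coordinate is a nonnegative local martingale. So $\rho^a_t>0$ implies $a\in\Pi(w(L_t))$. If moreover $t<T$, then $Z_t$ lies on the open segment $]a,w(L_t)[$. It is thus interior to $\cV_a$, and $\kappa(Z_t)=w(L_t)$. By \eqref{weights}, the terms in $dL$ cancel in $dZ$, and \eqref{eqZ} holds.

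For a unit vector $e$, let $O(e)$ be an $n\times(n-1)$ matrix, Borel in $e$, whose columns form an orthonormal basis of $e^\perp$. Take an independent Brownian motion $B'$ in $\RR^{n-1}$, and set
\begin{equation}\label{eqB}
B=\int e\,d\beta+\int O(e)\,dB'.
\end{equation}
This is a Brownian motion in $\RR^n$, and $\langle e,dB\rangle=d\beta$. Then $X=x+B$ and $Y_t=X_t+Z_{t\wedge T}$ define a mirror coupling.

The processes $L^a=\int p_a\,dL$ can be recovered from $Z$ up to time $T$, as in Proposition \ref{prop:dec}. By \eqref{reach}, different choices of $(p^0,\dots,p^k)$ give different laws. If some $P_j$ is not a single point, we thus get a continuum of laws.

\subsection{Uniqueness}
The next lemma is a form of the martingale characterization in \cite{BPY}.

\begin{lemma}\label{lem:walsh}
The conditional law given $\cF_0$ of a Walsh process depends only on $p$ and $S_0$.
\end{lemma}
\prf Let $g$ be bounded and continuous on the star, and let $\lambda>0$. On each ray, take the bounded solution of $\lambda f-2f''=g$ which vanishes at $0$. Add the same multiple of $r\mapsto e^{-r\sqrt{\lambda/2}}$ on all rays, so that the resulting function $f$ satisfies $\sum_ap_af_a'(0)=0$. In It\^o's formula for $f(S)=f(0)+\sum_a(f_a(\rho^a)-f(0))$, the terms in $dL$ cancel. Hence
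$$\E\Big[\int_0^\infty e^{-\lambda s}g(S_{t+s})ds\,\Big|\,\cF_t\Big]=f(S_t).$$
This determines the law of $S_{t+s}$ given $\cF_t$ as a function of $S_t$, and the lemma follows. \qed

\medskip
Assume that $P_j=\{p^j\}$ for all $j$, and let $(X,Y)$ be any mirror coupling. By Proposition \ref{prop:dec}, $S=(\rho^a)$ is a Walsh process with weights $p^j$ between $\tau_j\wedge T$ and $\tau_{j+1}\wedge T$. On an extension of the probability space, it can be continued after the latter time as a Walsh process with the same weights. By \eqref{dist}, that time is determined by the path. Applying Lemma \ref{lem:walsh} for $j=0,\dots,k$ in turn, we see that the conditional law given $\cF_0$ of $(Z,\beta)$, stopped at $T$, depends only on $z$.

To recover the law of $(X,Y)$, we condition on the remaining noise, as in \cite{Ch}. Set $B'=\int O(e)^*dB$. Then $(\beta,B')$ is an $(\cF_t)$-Brownian motion in $\RR^n$. It follows that $\beta$ is still a Brownian motion in the filtration generated by $\cF_t$ and the whole path of $B'$. Equation \eqref{eqrho} remains valid in this filtration, so the preceding argument applies there. Thus $(Z,\beta)$, stopped at $T$, is independent of $B'$.

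By \eqref{eqB}, the law of $(Z,B)$ stopped at $T$ is then determined. After $T$, the pair $(X,Y)$ is a Brownian motion on the diagonal. Together with Section \ref{sec:constr}, this proves Theorem \ref{thm2} (i).

\subsection{Absence of strong solutions.}
We use the following theorem of Tsirelson \cite{Ts}, in the form given in \cite{BEKSY}.

\smallskip
{\it In the filtration of a finite dimensional Brownian motion, let $N^1,N^2,N^3$ be continuous nonnegative adapted processes started at $0$. Assume that at each time at most one of them is not zero, and that their differences are local martingales. Then all three vanish identically.}

\smallskip
Suppose that $2c_j\notin\Lambda$, and that a mirror coupling exists in such a filtration. The points of $A_j$ are at the same positive distance from $c_j$, and $c_j$ is not the midpoint of two of them. So each element of $P_j$ charges at least three points. By \eqref{reach} and Proposition \ref{prop:dec}, there are distinct $a_1,a_2,a_3\in A_j$ and $\eta>0$ such that the predictable set
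$$\Gamma=\{0<t<T;\;p_{a_i}(t)\ge\eta\hbox{ for }i=1,2,3\}$$
satisfies $\E\int1_\Gamma\,dL>0$.

Stop all processes at $T$. Set $H^i=1_\Gamma/p_{a_i}$, with $H^i=0$ outside $\Gamma$. This process is bounded and predictable. Let $g^i_t=\sup\{s<t;\;\rho^{a_i}_s=0\}$, with $\sup\emptyset=0$, and set $N^i_t=H^i_{g^i_t}\,\rho^{a_i}_t$. The balayage formula (Section VI.4 in \cite{RY}) states that $N^i_t=\int_0^tH^i_{g^i_s}\,d\rho^{a_i}_s$. Since $g^i_s=s$ for $dL^{a_i}$-a.e. $s$, we get
$$N^i_t=2\int_0^{t\wedge T}H^i_{g^i_s}1_{\{\rho^{a_i}_s>0\}}d\beta_s+\int_0^t1_\Gamma\,dL.$$
The last term does not depend on $i$, so the $N^i$ satisfy the assumptions of Tsirelson's theorem. But $\E[N^i_t]=\E\int_0^t1_\Gamma\,dL>0$ for large $t$, which is a contradiction.

A strong solution is a mirror coupling in the filtration of $B$. Theorem \ref{thm2} (ii) is proved.

\subsection{Proof of Theorem \ref{thm2} (iii) and of Corollary \ref{cor}}
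Suppose $z$ is exceptional, with $\Pi(w_0)=\{a,b\}$. By Proposition \ref{prop:dec}, $W$ is constant and $Z$ stays on $[a,b]$. Up to time $T$, $Y-Y_0$ is then the image of $B$ by the reflection in the hyperplane $(b-a)^\perp$. So pathwise uniqueness holds.

Suppose $z$ is not exceptional. By Lemma \ref{lem:line}, $A_k=\Pi(w_k)$ has at least three elements. There are two cases.
\begin{itemize}
\item If $2c_k\in\Lambda$, then $a\mapsto2c_k-a$ is an involution of $A_k$ without fixed point. It has at least two orbits, and the uniform measure on each orbit belongs to $P_k$. Uniqueness in law fails.
\item If $2c_k\notin\Lambda$, there is no strong solution.
\end{itemize}
Since solutions exist, the Yamada--Watanabe theorem rules out pathwise uniqueness in both cases. This completes the proof of Theorem \ref{thm2}.

For $\Lambda=\ZZ^n$, exceptional points have only one non-integer coordinate. The relation $w_k\in\conv\Pi(w_k)$ forces each coordinate of $w_k$ to be an integer or a half-integer. We are thus in the first case, which proves Corollary \ref{cor} (i).

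The Voronoi cells of a non-rectangular planar lattice are hexagons, and three of them meet at each vertex. Each $A_j$ then consists of two or three points of a circle. These points are affinely independent, so $P_j$ is a single point and uniqueness in law holds. If $z$ is not exceptional, we must therefore be in the second case. The exceptional points lie on three closed geodesics, one for each pair of opposite sides of the hexagon. \qed

\begin{remark}
The constructions {\rm(A)} and {\rm(B)} can disagree. Take $\Lambda=\ZZ^2$ and $z=(\frac12,\frac12)$. In {\rm(B)}, the difference a.s. never returns to a vertex, so it stays on the diagonal line selected at the first step. In {\rm(A)}, take a cut-off $\chi$ invariant under the isometries of the torus. The law of $Z$ is then invariant under the quarter turn around $z$. Both properties pass to the limit, and no mirror coupling has both, since $Z$ is not constant.
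\end{remark}

\section{$M=U(2)$.}
\subsection{Couplings given by reflections.}
Identify $SU(2)$ with the unit sphere $S^3$. The map $(e^{i\theta},q)\mapsto e^{i\theta}q$ is a two-sheeted Riemannian covering of $U(2)$ by $S^1\times S^3$. Its deck transformation is the antipodal map on both factors.

Let $\sigma$ be an isometry of $S^1\times S^3$ which is a hyperplane reflection on one factor and the identity on the other. It commutes with the deck transformation, so it induces an isometry of $U(2)$, still denoted by $\sigma$.

\begin{lemma}\label{lem:refl}
If $\sigma(x)\neq x$, then $d\sigma_x\in\cM(x,\sigma(x))$. For almost every $x$, there is only one minimizing geodesic from $x$ to $\sigma(x)$.
\end{lemma}
\prf Let $\tilde x$ be a lift of $x$. The points $\tilde x$ and $\sigma(\tilde x)$ agree in one factor, and are at distance $r\le\pi$ in the other. The second lift of $\sigma(x)$ is antipodal to $\tilde x$ in the factor where they agreed. Its distance to $\tilde x$ is thus at least $\pi$.

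So a shortest arc from $\tilde x$ to $\sigma(\tilde x)$ projects to a minimizing geodesic, which is the only one when $0<r<\pi$. The mirror map along this arc is the identity on the fixed factor. On the other factor, which is a round sphere, it is the differential of the reflection exchanging the two end points. \qed

\medskip
Hence, if $X$ is a Brownian motion on $U(2)$, we get a strong mirror coupling by setting $Y=\sigma(X)$ until $X$ hits the fixed set of $\sigma$, and $Y=X$ afterwards.

\subsection{Proof of Theorem \ref{thm3}}
Write $X=e^{i\theta}q$, where $\theta$ is a real Brownian motion started at $0$ and $q$ is an independent Brownian motion on $S^3$ started at $I$.

Take first $\alpha=\pi$. The reflection $\theta\mapsto\pi-\theta$ induces $\sigma_1(x)=-x/\det x$. The reflection of $S^3$ in the equator $\{\tr q=0\}$ induces $\sigma_2(x)=x-(\tr x)I$. Both map $I$ to $-I$, so both define strong mirror couplings started at $(I,-I)$.

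For $\sigma_1$, $T$ is the exit time of $\theta$ from $]-\frac\pi2,\frac\pi2[$, and $\E[T]=\pi^2/4$. For $\sigma_2$, $T$ is the time at which $q$ reaches the equator. Let $r$ be the distance to $I$ in $S^3$. The function $f=r\cot r$ is smooth on the closed hemisphere and vanishes on the equator. It satisfies
$$\frac12\Delta f=\frac12f''+(\cot r)f'=-1.$$
Therefore $\E[T]=f(0)=1$.

By Lemma \ref{lem:refl}, we may choose $m(I,-I)$ to be the differential of $\sigma_i$ at $I$. The steps of the chain (B) have densities, and isometries commute with the exponential map. By induction and the second part of Lemma \ref{lem:refl}, the chain a.s. satisfies $Y=\sigma_i(X)$ at every step. Its Kendall--Cranston limit is thus the coupling defined by $\sigma_i$.

Let now $0<\alpha<\pi$. Use the reflection $\theta\mapsto\alpha-\theta$ up to the first time $\tau$ when $\alpha-2\theta$ leaves $]0,\pi[$. We have $\E[\tau]=\alpha(\pi-\alpha)/4$. If the exit is at $0$, the particles have met. With probability $\alpha/\pi$ it is at $\pi$, and then $Y_\tau=-X_\tau$. In that case, continue with
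$$Y_t=X_\tau\,\sigma_i(X_\tau^{-1}X_t)$$
until the particles meet, for $i=1$ or $i=2$. Left translations are isometries, so we obtain two strong mirror couplings. By the strong Markov property, their mean coupling times are $\E[\tau]+\frac\alpha\pi\cdot\frac{\pi^2}4$ and $\E[\tau]+\frac\alpha\pi$. \qed

\end{document}
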